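# Sharp dimension-free Lipschitz estimates for Brenier maps under general moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gozlan and Sylvestre bounded the modulus of continuity of the Brenier map in terms of a smoothness modulus of the source potential and a convexity modulus of the target potential. We strengthen their estimate. Under a Dini condition on the moduli, we obtain a dimension-free Lipschitz bound of order $e^{I}$, where $I$ is an explicit integral. For log-concave sources the order is $e^{I/2}$. Both exponents are optimal. Optimality of the first requires a high-dimensional construction, which also determines an exponential rate left open by Gwóźdź. For the Gaussian source we prove an exact comparison with a one-dimensional model. In particular, the best Lipschitz constant for $L$-log-Lipschitz perturbations of the Gaussian is $2\Phi(L)e^{L^2/2}$ in every dimension.

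## 1. Introduction

Let $\mu=e^{-V}dx$ and $\nu=e^{-W}\mathbf 1_\Omega\,dy$ be probability measures on $\mathbb R^n$ with finite second moments. Here $\Omega$ is open and convex, of diameter at most $D\in(0,\infty]$, and $V:\mathbb R^n\to\mathbb R$ and $W:\Omega\to\mathbb R$ are locally Lipschitz. Let $T=\nabla\phi$ be the Brenier map from $\mu$ to $\nu$.

Inequalities involving gradients are understood for points outside a fixed null set, and $\operatorname{Lip}(T)$ refers to the continuous representative. We write $\gamma_n$ for the standard Gaussian measure and $\Phi$ for the distribution function of $\gamma_1$.

Put $B_f(z',z)=f(z')-f(z)-\langle\nabla f(z),z'-z\rangle$. Our basic hypothesis is
$$B_V(x',x)\le\sigma(|x'-x|),\qquad B_W(y',y)\ge\rho(|y'-y|).\tag{H}$$
We take $\sigma$ to be an increasing homeomorphism of $[0,\infty)$. We take $\rho:[0,D)\to\mathbb R$ continuous, of any sign, with $\rho(0)=0$, and extend it by $+\infty$.

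### Previous results

The $\sigma$-smoothness and $\rho$-convexity assumptions of Gozlan and Sylvestre [GS] imply (H), on letting the interpolation parameter tend to $0$. Their main estimate is
$$|T(x')-T(x)|\le\frac2r\int_0^r(\rho^{**})^{-1}(\sigma(u))\,du,\qquad r=|x'-x|,\tag{1}$$
where $\rho^{**}$ is the monotone biconjugate. It contains Caffarelli's contraction theorem [C] and Kolesnikov's Hölder estimate [K]. When $\rho$ takes a negative value, it does not give continuity of $T$.

Gwóźdź has since proved Lipschitz bounds for two families of moduli.

* In [G2] she treats Lipschitz perturbations of Caffarelli's hypotheses, proving a conjecture of Fathi, Mikulincer and Shenfeld [FMS]. From $\gamma_n$ to an $L$-log-Lipschitz perturbation of $\gamma_n$, her constant is $\exp(4L^2+\log L+O(1))$, against the lower bound $e^{L^2/2}$. For the non-optimal heat-flow map, Brigati and Pedrotti [BP] obtain $e^{L^2/2+2L}$.
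* In [G1] she treats $\nabla^2V\le\mathrm{Id}$, $\nabla^2W\ge-K\,\mathrm{Id}$ and $D<\infty$. She finds the exact constant for the Gaussian source. She also shows that the optimal rate $c$ in a bound of order $e^{cKD^2}$ is $1/8$ for log-concave sources. For general sources she proves $1/8\le c\le1/4$ and leaves the value open.

### New results

**Theorem 1.** Assume (H). Let $\omega:[0,D)\to[0,\infty)$ be continuous and nondecreasing, with $\omega(0)=0$. Suppose that at each $s$ with $\omega(s)>0$, one of the following holds:

1. $\sigma(\omega(s))\le\rho(s)$;
2. $\omega$ is differentiable at $s$, and $\sigma(\omega(s))\le\rho(s)+s\omega'(s)/\omega(s)-1$.

Then
$$\langle x'-x,T(x')-T(x)\rangle\ge2\int_0^{|T(x')-T(x)|}\omega.\tag{2}$$
Consequently $|T(x')-T(x)|\le\frac2r\int_0^r\omega^{-1}$, where $r=|x'-x|$ and $\omega^{-1}(u)=\sup\{s:\omega(s)\le u\}$.

Estimate (1) is the case $\omega=\sigma^{-1}\circ(\rho^{**})_+$, which uses only the first alternative. The second alternative yields Lipschitz bounds.

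**Theorem 2.** Assume (H). Let $r_0,s_0\in(0,\infty)$ satisfy $s_0\le D$ and $\rho(s)\ge\sigma(r_0)$ for all $s\ge s_0$. Suppose that
$$I=\int_0^1\big(\sigma(r_0t)-\rho(s_0t)\big)_+\frac{dt}t<\infty.$$

(a) Then $\operatorname{Lip}(T)\le (s_0/r_0)\,e^{I}$.

(b) If $V$ is convex, then $\operatorname{Lip}(T)\le(s_0/r_0)\,e^{I/2}$.

For example, if $\sigma(r)=\alpha r^p$ and $\rho(s)=\beta s^q$ with $0<p\le q$, then
$$\operatorname{Lip}(T)\le\alpha^{1/p}\beta^{-1/q}e^{1/p-1/q}.$$
Thus the $p/q$-Hölder maps of [K] and [GS] are Lipschitz, with a dimension-free constant. For $p=q=2$ this is Caffarelli's constant.

**Theorem 3.** Let $w\in C^1[0,D/2)$ satisfy $w(0)=0$ and $w'(0)\le0$, with $w'$ convex and $Z=2\int_0^{D/2}e^{-w}<\infty$. Let $T_0$ be the increasing map from $\gamma_1$ to $Z^{-1}e^{-w(|t|)}\mathbf 1_{|t|<D/2}\,dt$. Suppose that $\mu=\gamma_n$ and
$$\Big\langle\nabla W(y')-\nabla W(y),\frac{y'-y}{|y'-y|}\Big\rangle\ge2w'\Big(\frac{|y'-y|}2\Big).\tag{3}$$
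Then
$$|T(x')-T(x)|\le2T_0\Big(\frac{|x'-x|}2\Big)\le\frac Z{\sqrt{2\pi}}\,|x'-x|.$$
The one-dimensional model satisfies (3), so the first bound is optimal at every distance.

**Corollary 4.** Let $\mu=\gamma_n$ and $W=|y|^2/2+U+a$, with $U$ convex and $a$ $L$-Lipschitz. Then
$$\operatorname{Lip}(T)\le2\Phi(L)\,e^{L^2/2}.$$
Equality holds in every dimension for $\nu\propto e^{L|y_1|}\gamma_n$. For this target, no transport map from $\gamma_n$ has a smaller Lipschitz constant.

For our last result, let $\Lambda(K)$ be the supremum of $\operatorname{Lip}(T)$ over all $n$ and all pairs such that:

* $\mu$ is a finite mixture of translates of $\gamma_n$, so that $\nabla^2V\le\mathrm{Id}$;
* $\Omega$ is the unit ball and $W+K|y|^2/2$ is convex.

**Theorem 5.** $\displaystyle\lim_{K\to\infty}K^{-1}\log\Lambda(K)=1$.

Since $D=2$ here, the rate left open in [G1] equals $1/4$.

For this class we may take $\sigma(r)=r^2/2$, $\rho(s)=-Ks^2/2$, $r_0=1$ and $s_0=2$. Then $I=K+1/4$, so Theorem 2(a) gives $\Lambda(K)\le2e^{K+1/4}$. By Theorem 5, the factor $e^I$ in (a) cannot be replaced by $Ce^{cI}$ with $c<1$.

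The map from $\gamma_1$ to the density proportional to $e^{Ky^2/2}$ on $(-1,1)$ has derivative $e^{K/2-O(\log K)}$ at $0$. Hence the coefficient $1/2$ in (b) is also optimal. Theorem 5 further shows that Theorem 3 fails if $\mu=\gamma_n$ is weakened to $\nabla^2V\le\mathrm{Id}$.

### Methods and credit

The upper bounds adapt two maximum principles used by Gwóźdź. The first varies both points of a Bregman divergence [G1, G2] and builds on Kolesnikov [K]. The second is a two-point comparison for the inverse map, in the style of Andrews and Clutterbuck [AC]; it is used in [G1] for quadratic moduli on bounded domains. We prove the versions needed for general moduli in full. The construction for Theorem 5 is new. Its dimension grows with $K$.

## 2. Reductions

We use two standard facts.

**Stability** [M]. A weak limit of couplings with cyclically monotone supports has cyclically monotone support. If one marginal is absolutely continuous, there is only one such coupling with given marginals. Every point in the support of the limit is a limit of points of the approximating supports. Hence closed inequalities between pairs of support points pass to the limit.

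**Regularity** [CF]. Suppose that $V$ is smooth, $\Omega$ is bounded and convex, and $W$ is smooth near $\overline\Omega$. Then $T:\mathbb R^n\to\Omega$ is a smooth diffeomorphism.

Call $(\mu,\nu)$ *regular* if these regularity assumptions hold, $\Omega$ is strictly convex, and $\operatorname{diam}\Omega<D$.

It suffices to prove the upper bounds for regular pairs. Indeed, exhaust $\Omega$ by relatively compact strictly convex open sets, mollify $V$ and $W$, and normalize. Mollification preserves (H), (3) and convexity, and a Gaussian $V$ can be left unchanged. For a mollifier $\zeta$, Jensen's inequality gives $e^{-V*\zeta}\le e^{-V}*\zeta$. Together with local uniform convergence, this gives convergence of the measures in total variation. Stability then applies.

We also note that an inequality
$$|x'-x|\ge\Lambda^{-1}\min\{|T(x')-T(x)|,s_0\}\tag{4}$$
makes $T$ locally, and hence globally, $\Lambda$-Lipschitz.

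For a regular pair let $\psi=\phi^*$. It is lower semicontinuous, bounded below on $\overline\Omega$, and infinite outside $\overline\Omega$. Let $S=\nabla\psi=T^{-1}$ on $\Omega$. For distinct $y,y'\in\Omega$ write
$$s=|y'-y|,\quad e=\frac{y'-y}s,\quad x=S(y),\quad x'=S(y'),\quad G=\nabla^2\psi(y),\quad G'=\nabla^2\psi(y').$$
The Monge–Ampère equation and its derivative in the direction $e$ are
$$\log\det G=V(x)-W(y),\qquad \sum_i\psi_{e\xi_i\xi_i}(y)=\langle\nabla V(x),Ge\rangle-\langle\nabla W(y),e\rangle,\tag{5}$$
where $(\xi_i)$ is any $G$-orthonormal basis.

**Lemma 6.** Let $y_k\in\Omega$ tend to $\bar y\in\partial\Omega$, and let $y_k'\in\overline\Omega$ tend to $\bar y'\ne\bar y$. Then $B_\psi(y_k',y_k)\to\infty$.

*Proof.* We have $|S(y_k)|\to\infty$, because $T$ is continuous with values in $\Omega$. It suffices to treat subsequences along which $S(y_k)/|S(y_k)|\to\mathbf n$. By monotonicity of $S$, the vector $\mathbf n$ is an outer normal at $\bar y$. Strict convexity gives $\langle\mathbf n,\bar y-\bar y'\rangle>0$, so $\langle\mathbf n,z-\bar y'\rangle>0$ for some $z\in\Omega$. Subtracting $B_\psi(z,y_k)\ge0$, we obtain
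$$B_\psi(y_k',y_k)\ge\psi(y_k')-\psi(z)+\langle S(y_k),z-y_k'\rangle\to\infty.\qquad\square$$

## 3. Proofs of Theorems 1 and 2(a)

Let the pair be regular and put $P(s)=\int_0^s\omega$. We claim that $B_\psi(y',y)\ge P(s)$.

Adding this inequality to the one with $y,y'$ exchanged gives (2). The last assertion of Theorem 1 then follows from $2P(s)\le rs$ and Young's inequality $rs\le P(s)+\int_0^r\omega^{-1}$.

**A touching point.** Suppose that the infimum of $(B_\psi(y',y)-P(s))/s$ over distinct $y\in\Omega$, $y'\in\overline\Omega$ is $-\lambda<0$. The quotient is at least $-\omega(s)$. Hence $\lambda$ is finite, and minimizing sequences stay away from the diagonal. By Lemma 6 and lower semicontinuity, the infimum is attained.

At a minimizer, the nonnegative function $B_\psi(y',y)-P(s)+\lambda s$ vanishes. So the convex function $\psi$ is touched from below at $y'$ by a $C^1$ function, and it has a subgradient $x'$ there. Therefore $y'=T(x')\in\Omega$.

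The first-order conditions are
$$x'-x=sGe=re,\qquad r:=\omega(s)-\lambda.$$
Since $G>0$, we have $0<r<\omega(s)$.

Let $\varpi=\omega'(s)$ if this derivative exists, and $\varpi=0$ otherwise. Vary the points along $(y+t\xi,y'+t\xi')$. Their distance is at least $s+t\langle\xi'-\xi,e\rangle$, and $u\mapsto P(u)-\lambda u$ is convex and increasing near $s$. The second-order condition therefore gives, for all $\xi,\xi'$,
$$s\psi_{e\xi\xi}(y)\le\langle G'\xi',\xi'\rangle-2\langle G\xi,\xi'\rangle+\langle G\xi,\xi\rangle-\varpi\langle\xi'-\xi,e\rangle^2.\tag{6}$$

**The contradiction.** Choose a $G$-orthonormal basis with $\xi_1=\sqrt{s/r}\,e$. Put $b_i=\langle G'^{-1}G\xi_i,G\xi_i\rangle$. Hadamard's inequality gives $\det G/\det G'\le\prod_i b_i$. By (H), the inequality $r<\omega(s)$, and (5),
$$\begin{aligned}
\sigma(\omega(s))-\rho(s)&>B_V(x',x)-B_W(y',y)\\
&=\log\frac{\det G'}{\det G}-s\sum_i\psi_{e\xi_i\xi_i}(y)\ \ge\ \sum_iA_i,
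\end{aligned}\tag{7}$$
where $A_i=-\log b_i-s\psi_{e\xi_i\xi_i}(y)$.

Taking $(\xi,\xi')=(\xi_i,G'^{-1}G\xi_i)$ in (6) gives $A_i\ge b_i-1-\log b_i\ge0$. So the first alternative of Theorem 1 fails at $s$. The second then gives
$$\beta:=s\varpi/r\ge1+\sigma(\omega(s))-\rho(s)>1.$$
Taking $(\xi,\xi')=(0,G'^{-1}e)$ in (6) gives $\varpi\langle G'^{-1}e,e\rangle\le1$, that is, $b_1\le1/\beta<1$. Taking $(\xi,\xi')=(\xi_1,0)$ gives $s\psi_{e\xi_1\xi_1}(y)\le1-\beta$. Hence
$$A_1\ge\beta-1\ge\sigma(\omega(s))-\rho(s),$$
which contradicts (7). This proves Theorem 1. $\square$

**Proof of Theorem 2(a).** Put
$$k=\frac{r_0}{s_0},\qquad J(s)=\int_s^{s_0}\big(\sigma(ku)-\rho(u)\big)_+\frac{du}u\in[0,I].\tag{8}$$
Let $\omega(s)=ks\,e^{-J(s)}$ for $s<s_0$, and $\omega(s)=r_0$ for $s\ge s_0$. For $0<s<s_0$,
$$s\omega'(s)/\omega(s)-1=(\sigma(ks)-\rho(s))_+\ge\sigma(\omega(s))-\rho(s).$$
For $s\ge s_0$ the first alternative holds. Since $2P(s)/s\ge ke^{-I}\min\{s,s_0\}$, inequality (2) gives (4) with $\Lambda=e^I/k$. $\square$

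## 4. Log-concave and Gaussian sources

**Lemma 7.** Let the pair be regular. Let $\omega\in C^1[0,D)$ satisfy $\omega(0)=0$ and $\omega'>0$, and suppose that $\chi(s)=s\omega(s)$ is convex. Suppose that $\langle x'-x,e\rangle\ge\omega(s)$ fails for some pair $y,y'$. Then there is a pair with $r:=\langle x'-x,e\rangle\in(0,\omega(s))$ at which
$$\mathcal A:=\big\langle\nabla V(x')-\nabla V(x),\,(r+s\omega'(s))e-(x'-x)\big\rangle-s\big\langle\nabla W(y')-\nabla W(y),e\big\rangle$$
is nonnegative. If $\omega$ is $C^2$ near $s$, then also $\mathcal A\ge4s\omega''(s)/\omega'(s)$.

*Proof.* We have $s\langle x'-x,e\rangle=B_\psi(y',y)+B_\psi(y,y')$. As in Section 3, Lemma 6 shows that $\langle x'-x,e\rangle-\omega(s)$ attains its negative infimum $-\lambda$ at distinct points of $\Omega$. There $0<r<\omega(s)$, and the nonnegative function
$$\langle x'-x,y'-y\rangle-\chi(s)+\lambda s$$
vanishes. Note that $\chi'(s)-\lambda=r+s\omega'(s)>0$. The first-order conditions are
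$$sGe=sG'e=(r+s\omega'(s))e-(x'-x).$$
In particular $\langle Ge,e\rangle=\omega'(s)$. The second-order condition, obtained as in (6), is
$$s\psi_{e\xi'\xi'}(y')-s\psi_{e\xi\xi}(y)\ge\chi''(s)\langle\xi'-\xi,e\rangle^2-2\langle G'\xi'-G\xi,\xi'-\xi\rangle.\tag{9}$$
Here $\chi''(s)\ge0$, and it is read as $0$ if it does not exist.

Since $Ge=G'e$, there is a $G$-orthonormal basis with $G'\xi_i=t_i^2G\xi_i$, where $t_i>0$, $t_1=1$ and $\xi_1=e/\sqrt{\omega'(s)}$. The vectors $\xi_i'=\xi_i/t_i$ are $G'$-orthonormal. By (5), $\mathcal A$ is the sum of the left sides of (9) over the pairs $(\xi_i,\xi_i')$.

Each summand is at least $-2(t_i-1)(t_i^{-1}-1)\ge0$. For $i=1$ we may also use the pair $(-\xi_1,\xi_1)$, which has the same left side. This gives the lower bound $4\chi''/\omega'-8=4s\omega''/\omega'$. $\square$

### Proof of Theorem 2(b)

Let $p=\nabla V(x')-\nabla V(x)$. For any $z\in\mathbb R^n$, convexity of $V$ gives
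$$0\le B_V(x'-z,x)=B_V(x'-z,x')+B_V(x',x)-\langle p,z\rangle.$$
Add the same inequality with $(x,x',z)$ replaced by $(x',x,-z)$, and use (H). The result is
$$\langle p,2z-(x'-x)\rangle\le2\sigma(|z|).$$
Hypothesis (H) also gives $s\langle\nabla W(y')-\nabla W(y),e\rangle\ge2\rho(s)$. So, at the pair supplied by Lemma 7,
$$\mathcal A<2\sigma(\chi'(s)/2)-2\rho(s).\tag{10}$$

With $k$ and $J$ as in (8), define $\omega$ on $[0,s_0]$ by $\omega(0)=0$ and $\omega'=ke^{-J/2}$. Then $\omega$ and $\chi=s\omega$ are convex there. Extend $\chi$ affinely as a $C^1$ function, and put $\omega=\chi/s$ for $s>s_0$. On that range $\omega'=ks_0^2/s^2>0$.

For $s<s_0$ we have $\chi'/2\le ks$ and $4s\omega''/\omega'=2(\sigma(ks)-\rho(s))_+$. Thus (10) contradicts Lemma 7. For $s\ge s_0$ we have $\chi'/2\le r_0$, so (10) gives $\mathcal A<0$, again a contradiction.

Hence $|x'-x|\ge\omega(s)\ge ke^{-I/2}\min\{s,s_0\}$ for all pairs. This is (4). $\square$

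### Proof of Theorem 3

Let $S_0=T_0^{-1}$ on $[0,D/2)$. From $\Phi'(S_0)S_0'=e^{-w}/Z$ we get
$$S_0''/S_0'=S_0S_0'-w',\qquad S_0'(0)=\sqrt{2\pi}/Z.$$

**Convexity of $S_0$.** The function $N=\Phi'(S_0)S_0''/S_0'$ is locally absolutely continuous. It satisfies $N(0)\ge0$ and
$$N'=\Phi'(S_0)\big(S_0'^2-w''\big)\quad\text{a.e.}$$
Suppose that $N<0$ on a maximal interval $(a,b)$, so that $N(a)=0$. On this interval $S_0'^2-w''$ is decreasing. It must be negative at points arbitrarily close to $a$, so it is negative throughout.

Thus $N$ decreases on $(a,b)$, which forces $b=D/2$. It follows that $(\log S_0')'\le-c<0$ near $D/2$. Then $S_0$ is bounded, whether or not $D$ is finite. This is impossible, so $S_0$ is convex.

**Comparison.** The function $\omega(s)=2S_0(s/2)$ satisfies the assumptions of Lemma 7, and
$$4\omega''/\omega'=\omega\omega'-2w'(s/2).$$
At a pair supplied by that lemma, $\nabla V(x)=x$ and (3) would give
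$$\mathcal A\le r(r+s\omega')-|x'-x|^2-2sw'(s/2)\le s\big(r\omega'-2w'(s/2)\big)<4s\omega''/\omega'.$$
This is a contradiction. Hence $|x'-x|\ge2S_0(s/2)$ for all pairs, which is the first bound. The second follows from concavity of $T_0$ on $[0,\infty)$.

**The model satisfies (3).** For points of opposite signs, (3) is convexity of $w'$. For $0<y<y'$,
$$w'(y')-w'(y)\ge w'(s)-w'(0)\ge w'(s)+w'(0)\ge2w'(s/2).$$
Two negative points are treated symmetrically. Equality holds in the first bound when $x'=-x$. $\square$

### Proof of Corollary 4

Condition (3) holds with $D=\infty$ and $w(t)=t^2/2-Lt$. For this choice, $Z/\sqrt{2\pi}=2\Phi(L)e^{L^2/2}$.

Now suppose that a $\Lambda$-Lipschitz map sends $\gamma_n$ to $\nu\propto e^{L|y_1|}\gamma_n$. Gaussian isoperimetry, applied to the preimage of $\{y_1\le0\}$, gives $\nu(y_1\le\Lambda t)\ge\Phi(t)$ for $t\ge0$. Letting $t\downarrow0$ yields $\Lambda/Z\ge1/\sqrt{2\pi}$. $\square$

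## 5. Proof of Theorem 5

Only the lower bound remains. Our sources will be concentrated near finitely many parallel lines, each carrying a one-dimensional dual potential. A line of very small mass responds to the heavier lines and barely disturbs them. This lets us prescribe a sequence of operations on one-dimensional convex functions. One of these operations, taking a maximum, doubles the exponential rate.

Throughout, $\|\cdot\|$ is the supremum norm on $[-1,1]$.

### 5.1. The elementary step

For $\tau>0$, $m\in\mathbb R$ and $h\in C[-1,1]$, consider the problem
$$\big(\Phi(g'-m)\big)'=\exp\Big(\frac{g-h}\tau+\frac{Ky^2}2\Big),\qquad g'(\pm1)=\pm\infty,\tag{11}$$
for $g\in C[-1,1]\cap C^2(-1,1)$. Every solution has $g''>0$.

For $f\in C[-1,1]$, let $F_f$ be the distribution function of the probability density proportional to $e^{f+Ky^2/2}$ on $[-1,1]$. Put
$$\mathcal Gf(y)=\int_0^y\Phi^{-1}(F_f).$$
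For $f$ in a bounded set, $F_f'$ lies between two positive constants, so the functions $|\Phi^{-1}(F_f)|$ have a common integrable majorant. Hence $\mathcal G$ is a continuous compact map of $C[-1,1]$.

Let $g_*=\mathcal G0$, which is even, and let $Z_K=\int_{-1}^1e^{Ky^2/2}dy$.

**Lemma 8.** Problem (11) has a unique solution $g=E_{\tau,m}h$. The map $E_{\tau,m}$ preserves order, commutes with adding constants, and is nonexpansive and compact. Moreover,
$$E_{\tau,m}(g_*+my)=g_*+my-\tau\log Z_K.\tag{12}$$

*Proof.* Let $g,\tilde g$ be solutions for data $h\le\tilde h$. Suppose that $(a,b)$ is a component of $\{g>\tilde g\}\cap(-1,1)$. By (11), the function $\Phi(g'-m)-\Phi(\tilde g'-m)$ is strictly increasing there. But it is nonnegative at $a$ and nonpositive at $b$; at $\pm1$ it vanishes. This contradiction proves $g\le\tilde g$.

Uniqueness and nonexpansiveness follow, since adding one constant to both $g$ and $h$ preserves (11). Identity (12) is immediate. Comparison with (12) gives a bound independent of $\tau$:
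$$\operatorname{osc}(g-g_*-my)\le\operatorname{osc}(h-g_*-my).$$

For existence, suppose that $f=\lambda(\mathcal Gf+my-h)/\tau$ with $0<\lambda\le1$. Up to an additive constant, $\mathcal Gf+my$ solves (11) with parameter $\tau/\lambda$. The oscillation bound and $\mathcal Gf(0)=0$ bound $f$ independently of $\lambda$. Schaefer's fixed point theorem gives a solution for $\lambda=1$.

Compactness follows from the identity $g=g(0)+my+\mathcal G((g-h)/\tau)$. $\square$

A *network* is a finite sequence $g_0=g_*,g_1,\dots,g_N$ such that, for $i\ge1$,
$$g_i=E_{\tau_i,m_i}\Big(\max_{j\in J_i}(g_j+\ell_{ij})\Big).$$
Here $\emptyset\ne J_i\subset\{0,\dots,i-1\}$ and the functions $\ell_{ij}$ are affine.

Call a function *reachable* if it occurs in a network. Networks can be concatenated and reflected. So the reachable functions are closed under the displayed operation and under $y\mapsto-y$.

### 5.2. Realizing networks by Brenier maps

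**Lemma 9.** If $g$ is reachable and $-1<a<b<1$, then
$$\Lambda(K)\ge\frac{b-a}{g'(b)-g'(a)}.$$

*Proof.* Fix a network containing $g$. Put $M=1+\max_i\|g_i\|$. For $u\in\mathbb R^{N+1}$, put $H_i(y,u)=\max_{j\in J_i}(u_j+\ell_{ij}(y))$.

**Step 1: the target.** Given a convex function $U:\mathbb R\times\mathbb R^{N+1}\to\mathbb R$ and constants $c_0,\dots,c_N$, define
$$\mathcal C_i(u)=\{\eta:\ u_i+c_i+\eta_i>u_j+c_j+\eta_j\ \text{for all }j\ne i\},\qquad P_i(y,u)=\int_{\mathcal C_i(u)}e^{-U(y,\eta)}d\eta.$$
Our functions $U$ will grow at least linearly in $\eta$, uniformly for $|y|\le1$. The $P_i$ are then positive and continuous.

We claim that for every $\varepsilon>0$ one can choose $U$, the $c_i$, and numbers $p_i>0$ so that
$$P_0=p_0e^{\epsilon_0},\qquad P_i=p_i\exp\Big(\frac{u_i-H_i}{\tau_i}+\epsilon_i\Big)\quad(i\ge1),\tag{13}$$
with $|\epsilon_i(y,u)|\le\varepsilon$ on $[-1,1]\times[-M,M]^{N+1}$.

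We argue by induction on $N$. For $N=0$ take $U=|\eta_0|$.

Suppose that $U(y,\eta)$, with $\eta\in\mathbb R^N$, works for the indices below $N$ with error $\varepsilon/2$. Put $\tau=\tau_N$ and
$$\Psi_u(\eta)=\max_{j<N}(u_j+c_j+\eta_j).$$
Define an affine map $v(y)$ by taking $v_j=\ell_{Nj}-c_j$ for $j\in J_N$, and a sufficiently negative constant for the other coordinates. Then $\Psi_u(v(y))=H_N(y,u)$ on our parameter set. With a new coordinate $t=\eta_N$, set
$$\widehat U(y,\eta,t)=\max\big\{U(y,\eta),\ A|\eta-v(y)|+|t|/\tau-B\big\},\qquad c_N=-C,$$
where $A>1/\tau$ and $B,C>0$. This function is convex and has the required growth. Denote the new cell masses by $\widehat P_i$.

The new cell is $\{t>\Psi_u(\eta)-u_N+C\}$. Substitute $t=t'+C$, and note that $|t'+C|-C$ decreases to $t'$ as $C\uparrow\infty$. Monotone convergence gives
$$e^{C/\tau}\widehat P_N\ \uparrow\ \tau e^B\int e^{-A|\eta-v(y)|+(u_N-\Psi_u(\eta))/\tau}\,d\eta.$$
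Since $\Psi_u$ is $1$-Lipschitz, the limit lies between the two quantities
$$\tau e^Be^{(u_N-H_N)/\tau}\int e^{-(A\pm1/\tau)|\eta|}\,d\eta.$$
Their ratio tends to $1$ as $A\to\infty$.

For $i<N$, the mass $\widehat P_i$ increases to $\int_{\mathcal C_i(u)}\int_{\mathbb R}e^{-\widehat U}dt\,d\eta$ as $C\uparrow\infty$. Put $z=B+U-A|\eta-v|$. The inner integral equals $2\tau e^{-U}(1+z)$ if $z\ge0$, and $2\tau e^{-U}e^z$ if $z<0$. In both cases
$$\Big|\frac1{2\tau B}\int_{\mathbb R}e^{-\widehat U}dt-e^{-U}\Big|\le\frac{1+|U|+A|\eta-v|}B\,e^{-U}.$$
The right side has integral $O(1/B)$ in $\eta$, uniformly in $y$.

By Dini's theorem, the limits in $C$ are uniform in $(y,u)$. Choosing first $A$, then $B$, then $C$ sufficiently large proves (13).

**Step 2: an exact solution.** Fix $0<\delta\le1/(N+1)$. Consider the closed convex set of tuples $u=(u_0,\dots,u_N)$ of continuous functions with $\|u_i-g_i\|\le(i+1)\delta$. On this set define a map with components
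$$\mathcal G\big(\epsilon_0(\cdot,u)\big),\qquad E_{\tau_i,m_i}\big(H_i(\cdot,u)-\tau_i\epsilon_i(\cdot,u)\big)\quad(i\ge1).$$
This map is continuous and compact. It preserves the set when $\varepsilon$ is small, because $\mathcal G$ is continuous at $0$, each $E_{\tau_i,m_i}$ is nonexpansive, and $H_i$ is nonexpansive and involves only indices below $i$.

Schauder's theorem gives a fixed point $u$. Its components are convex and satisfy $u_i'(\pm1)=\pm\infty$. With $m_0=0$, (13) gives constants $q_i>0$ such that
$$q_i\big(\Phi(u_i'-m_i)\big)'=e^{Ky^2/2}P_i(y,u(y)).\tag{14}$$

Consider the convex function
$$\psi(y,\eta)=\max_i\big(u_i(y)+c_i+\eta_i\big).$$
On the $i$-th cell its gradient is $(u_i'(y),\mathbf e_i)$, where $\mathbf e_i$ is the $i$-th coordinate vector. By (14), $\nabla\psi$ pushes
$$\bar\nu\propto e^{Ky^2/2-U(y,\eta)}\mathbf 1_{|y|<1}\,dy\,d\eta\qquad\text{onto}\qquad\bar\mu\propto\sum_iq_i\,\mathcal N(m_i,1)\otimes\delta_{\mathbf e_i}.$$

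**Step 3: admissible pairs.** For $\theta>0$, obtain $\mu_\theta$ from $\bar\mu$ by replacing $\delta_{\mathbf e_i}$ with $\mathcal N(\mathbf e_i,\theta^2\mathrm{Id})$. Obtain $\nu_\theta$ by conditioning $\bar\nu$ on $\{y^2+\theta^2|\eta|^2<1\}$.

The changes of variables $(x,\xi)\mapsto(x,\xi/\theta)$ and $(y,\eta)\mapsto(y,\theta\eta)$ preserve the scalar product between source and target points. They turn $(\mu_\theta,\nu_\theta)$ into a pair allowed in the definition of $\Lambda(K)$.

A $\Lambda$-Lipschitz gradient $T$ of a convex function satisfies $\langle z'-z,T(z')-T(z)\rangle\ge|T(z')-T(z)|^2/\Lambda$. So, on the support of the optimal coupling of $(\mu_\theta,\nu_\theta)$,
$$(x'-x)(y'-y)+\langle\xi'-\xi,\eta'-\eta\rangle\ge(y'-y)^2/\Lambda(K).$$
By stability as $\theta\to0$, this also holds for the coupling given by $\nabla\psi$. Apply it to two points of the $i$-th cell with $y=a$ and $y'=b$. Then $\xi=\xi'$, so
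$$u_i'(b)-u_i'(a)\ge(b-a)/\Lambda(K).$$
Finally let $\delta\to0$. By convexity, $u_i'\to g_i'$ on $(-1,1)$. $\square$

### 5.3. Translations

**Lemma 10.** Let $h$ be reachable, let $0<\Delta<1$, and let $\mathcal J\subset(-1,1-\Delta)$ be a compact interval. Then $h(\cdot-\Delta)$ is a uniform limit on $\mathcal J+\Delta$ of reachable functions.

*Proof.* Fix $\varepsilon>0$. Choose $u\in C^2(\mathbb R)$ with $u''>0$ and $\|u-h\|\le\varepsilon$. For $\theta\in(0,1)$ and an integer $N\ge1$, put
$$\delta=\Delta/N,\qquad\tau=\theta/N,\qquad m=-\Delta/\theta.$$
Constants $C$ below do not depend on $\theta$ or $N$.

Define reachable functions by $h_0=h$ and
$$h_k=E_{\tau,m}\big(h_{k-1}+\tau(m^2/2+\log\sqrt{2\pi})\big),\qquad1\le k\le N.$$
Taking logarithms in (11) gives $\mathcal Mh_k=h_{k-1}$, where
$$\mathcal Mg=g+\delta g'+\tau\big(g'^2/2+Ky^2/2-\log g''\big).$$
Nonexpansiveness and (12) give $\|h_k\|\le C/\theta$.

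*Lower bound.* Let $u_k=u(\cdot-k\delta)$. By convexity, $\mathcal Mu_k\le u_{k-1}+C\tau$. Since $h_k'(\pm1)=\pm\infty$, the minimum of $h_k-u_k$ is attained in $(-1,1)$. At that point $h_k'=u_k'$ and $h_k''\ge u_k''$, so
$$h_k-u_k\ge\mathcal Mh_k-\mathcal Mu_k\ge h_{k-1}-u_{k-1}-C\tau.$$
By induction, $h_N\ge u_N-\varepsilon-C\theta$.

*Upper bound.* Let $v=u+(C_1/\theta)\operatorname{dist}(\cdot,\mathcal J)^3$ and $v_k=v(\cdot-k\delta)$. The points $\pm1-k\delta$ stay a fixed distance from $\mathcal J$. We can therefore choose $C_1$, independent of $\theta$ and $N$, so that $v_k(\pm1)\ge h_k(\pm1)$ for all $k$.

Since $v''\le C/\theta$ on $[-2,2]$,
$$\mathcal Mv_k\ge v_{k-1}-C\delta^2/\theta-\tau\log(C/\theta).$$
A positive maximum of $h_k-v_k$ is interior, and there $h_k-v_k\le\mathcal Mh_k-\mathcal Mv_k$. By induction,
$$h_N\le v_N+\varepsilon+\frac C{N\theta}+\theta\log\frac C\theta.$$

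On $\mathcal J+\Delta$ we have $v_N=u_N=u(\cdot-\Delta)$. It remains to choose $\theta$ small and then $N$ large. $\square$

### 5.4. Doubling the rate

Fix $\kappa\in(0,1/10)$. Call $(a,r)$ *good* if there is an even function $h$ that is $r$-Lipschitz on $[-a,a]$ and is a finite maximum of functions of the form "reachable plus affine".

**Lemma 11.** Let $K$ be sufficiently large in terms of $\kappa$. Suppose that $(a,r)$ is good, with $5\kappa\le a<1$ and $r>0$. Put
$$\Delta=\frac{\log K}{2K(a-2\kappa)},\qquad a'=a-\Delta-\frac2K,\qquad r'=\frac{15r}{\kappa^4K}.$$
Then $(a',r')$ is good, and $\Lambda(K)\ge\kappa/r'$.

*Proof.* Take $K$ so large that $2\Delta+2/K\le\kappa$. Put $a_1=a-1/K$ and $a_2=a_1-2\Delta$. Then $a_2\ge a-\kappa\ge4\kappa$.

Let $h$ witness that $(a,r)$ is good. Set $\tau=r/(\kappa K)$ and $g=E_{\tau,0}h$. The function $g$ is reachable, even and convex. By (11),
$$\log g''=g'^2/2+(g-h)/\tau+Ky^2/2+\text{const}.$$
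Hence
$$(\log g'')'\ge g'/\tau+K(y-\kappa)\qquad\text{a.e. on }[0,a].\tag{15}$$

**A bound at $a_1$.** On $[a_1,a]$, the function $q=(g'-g'(a_1))/\tau$ satisfies $q''\ge qq'$. Therefore $q'\ge q'(a_1)+q^2/2$, and
$$\frac1K\le\int_0^\infty\frac{dz}{q'(a_1)+z^2/2}=\frac\pi{\sqrt{2q'(a_1)}}.$$
It follows that $g''(a_1)\le5\tau K^2=5rK/\kappa$.

**Decay inside.** Integrating (15) over $[a_2,a_1]$ gives
$$g''(a_2)\le g''(a_1)e^{-2K\Delta(a-2\kappa)}=g''(a_1)/K.$$
For $z\in\{a_1,a_2\}$ and $0\le y\le z$, we have $(y+z)/2-\kappa\ge\kappa$. So (15) also gives $g''(y)\le g''(z)e^{-\kappa K(z-y)}$. Since $g'(0)=0$,
$$g'(z)\le\frac{g''(z)}{\kappa K},\qquad g(z)-g(0)\le\frac{g''(z)}{(\kappa K)^2}.$$
With $\beta=r'/3=5r/(\kappa^4K)$, we conclude that
$$g'(a_2)\le\beta,\qquad g(a_1)-g(0)\le\kappa\beta.\tag{16}$$
Lemma 9, applied on $[-a_2,a_2]$, now gives $\Lambda(K)\ge a_2/\beta\ge\kappa/r'$.

**Taking a maximum.** For $|y|\le a_1-\Delta$, define
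$$H(y)=\max\{g(y-\Delta)+\beta y,\ g(y+\Delta)-\beta y\}.$$
For $0\le y\le a_1-\Delta$ we have $g(y+\Delta)-g(y-\Delta)\le2\beta y$. Indeed, by (16):

* if $y\le\kappa$, the difference equals $g(\Delta+y)-g(\Delta-y)\le2yg'(a_2)$;
* if $y\ge\kappa$, the difference is at most $g(a_1)-g(0)\le\kappa\beta$.

Therefore $H(y)=g(|y|-\Delta)+\beta|y|$. Since $|y|-\Delta\in[-a_2,a_2]$, the function $H$ is $2\beta$-Lipschitz.

This is where the factor $2$ is gained. The slope bound for $g$ holds up to $a_1-2\Delta$, while the one for $H$ holds up to $a_1-\Delta$.

Apply Lemma 10 with $\mathcal J=[-a_1,a_2]$. It gives a reachable $\tilde g$ within $\beta/(2K)$ of $g(\cdot-\Delta)$ on $\{|y|\le a_1-\Delta\}$. The even convex function
$$\max\{\tilde g(y)+\beta y,\ \tilde g(-y)-\beta y\}$$
is within $\beta/(2K)$ of $H$ there. Its difference quotient on $[a',a'+1/K]$ is thus at most $3\beta$. By convexity and evenness, it is $r'$-Lipschitz on $[-a',a']$. $\square$

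### 5.5. Conclusion

The density $e^{Ky^2/2}$ is even and increasing on $[0,1]$. Hence $g_*'(1-\kappa)\le\Phi^{-1}(1-\kappa/2)$, and the pair
$$\big(1-\kappa,\ \Phi^{-1}(1-\kappa/2)\big)$$
is good for every $K$.

Starting from this pair, apply Lemma 11 until the first coordinate drops below $5\kappa$. Its final value is at least $4\kappa$. At each step,
$$\log\frac r{r'}=\log K-\log\frac{15}{\kappa^4},$$
while
$$K\big[(a-2\kappa)^2-(a'-2\kappa)^2\big]\le2K(a-2\kappa)(a-a')\le\log K+4.$$
For large $K$, every step therefore satisfies
$$\log\frac r{r'}\ge(1-\kappa)K\big[(a-2\kappa)^2-(a'-2\kappa)^2\big].$$
Sum these inequalities, and use $\Lambda(K)\ge\kappa/r'$ at the last step. This gives
$$\log\Lambda(K)\ge(1-\kappa)K\big[(1-3\kappa)^2-9\kappa^2\big]-C_\kappa,$$
with $C_\kappa$ independent of $K$.

Letting $K\to\infty$ and then $\kappa\to0$ yields $\liminf K^{-1}\log\Lambda(K)\ge1$. Together with $\Lambda(K)\le2e^{K+1/4}$, this proves Theorem 5. $\square$
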